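\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ual}{\underline{\alpha}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{Def}{Definition}

\begin{document}

\title{Minimax and seed-adaptive estimation of the memory exponent\\ of L\'evy trawl processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

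\begin{abstract}\noindent
A discrete time trawl process with a L\'evy seed has long memory when its trawl sequence decays like $j^{-\alpha}$ with $1<\alpha<2$. We determine how accurately $\alpha$ can be estimated from $n$ observations when this decay holds up to a relative error $O(j^{-\beta})$, $0<\beta\le1$. The answer depends on the Blumenthal--Getoor index $\kappa$ of the seed, which the spectral density does not see. For seeds with regular small jumps, the minimax rate is $n^{-\beta/(2\beta+\max(1,\alpha-\kappa/2))}$ up to a power of $\ln n$, and we identify this power except at the transition point $\kappa=2(\alpha-1)$. A Brownian component, however small, gives the Gaussian rate whatever the jumps are. We construct one estimator that knows neither the seed nor $\beta$, needs no moments, and attains the minimax rate away from the transition up to a power of $\ln\ln n$. It has a polynomial rate for every non-deterministic L\'evy seed.
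\end{abstract}

\noindent{\it Keywords:} trawl processes; long memory; minimax rates; adaptive estimation; Blumenthal--Getoor index

\noindent{\it MSC:} 62M10; 62C20; 62G20; 60G51

\section{Introduction}

We observe $X_1,\dots,X_n$ from the \emph{discrete time trawl process}
\begin{equation}\label{eq:model}
X_k=\mu+\sum_{j=0}^\infty\gamma_{k-j}(a_j),\qquad k\in\Z .
\end{equation}
This model is due to \cite{DJLS}, following the continuous time construction of \cite{BLSV}. The level $\mu\in\R$ is unknown, and we assume the following.
\begin{enumerate}[label=(A-\arabic*),series=hyp]
\item\label{A1} The $\gamma_k$ are independent copies of a L\'evy process $\gamma$, the \emph{seed}. Its Gaussian variance $\sigma^2$ and L\'evy measure $\nu$ are not both zero.
\item\label{A2} The \emph{trawl sequence} $a$ belongs to the class $\cA(\alpha,\beta,L)$ of non-negative, non-increasing sequences such that, for some $c_a\in[1/L,L]$,
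\[
|a_j-c_a(j+1)^{-\alpha}|\le L(j+1)^{-\alpha-\beta},\qquad j\ge0 .
\]
Here $\alpha\in(1,2)$, $\beta\in(0,1]$ and $L\ge2$.
\end{enumerate}
The series converges almost surely, with no moment condition. If $\gamma(1)$ has unit variance, the covariance function of $X$ is
\begin{equation}\label{eq:r}
r(k)=\sum_{j\ge k}a_j=\frac{c_a}{\alpha-1}\,k^{1-\alpha}+O(k^{1-\alpha-\beta}),
\end{equation}
so the long memory parameter is $d=1-\alpha/2$. We use the notation $r(k)$ for this sum whether or not the variance exists.

Doukhan, Roueff and Rynkiewicz \cite{DRR} proved that a broadband Whittle estimator of $d$ is consistent for a wide class of trawl processes. They stressed that processes with the same spectrum can behave very differently, and they left rates open. Rates are known at two extremes. For Gaussian series, the optimal rate under a second order condition of index $\beta$ on the spectrum is $n^{-\beta/(2\beta+1)}$ \cite{GRS}. For the infinite source Poisson process, which corresponds to a compound Poisson seed, Fa\"y, Roueff and Soulier \cite{FRS} analysed a wavelet estimator under four moments. Its rate is $n^{-\beta/(2\beta+\alpha)}$ for a continuous record, which is the rate of Hall and Welsh \cite{HW} for observed durations. For discrete data, $\beta$ has to be replaced by $\beta\wedge(2-\alpha)$. They asked in \cite[Section~4.3]{FRS} what the best possible rate is.

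The purpose of this paper is to answer that question across the L\'evy seeds, and to reach the best rate without knowing the seed. The new cases lie between the two extremes: seeds with infinitely many small jumps, and seeds with both a Brownian part and jumps. Up to logarithms, the minimax rate is
\begin{equation}\label{eq:informal}
n^{-\beta/(2\beta+\max(1,\,\alpha-\kappa/2))},
\end{equation}
where $\kappa\in[0,2]$ is the Blumenthal--Getoor index, with $\kappa=2$ if $\sigma>0$. This index also governs the limits of partial sums \cite{TT,PPSV}, but there the transition is at $\kappa=\alpha$. For estimation it is at $\kappa=2(\alpha-1)$.

Here is a heuristic for \eqref{eq:informal}. The process is a sum of rectangular pulses, which we call sessions. A session of height $x$ and length $\ell$ can be told apart from the short ones when $x^2\ell\gtrsim\ln\ell$. The sample contains about $n\ell^{-\alpha}(\ell/\ln\ell)^{\kappa/2}$ such sessions with length of order $\ell$. Once this number exceeds $n/\ell$, they overlap and mask each other. The effective sample size at scale $\ell$ is the smaller of the two numbers, and it must be balanced against a bias $\ell^{-\beta}$.

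Mean and variance computations for the periodogram or for wavelet variances cannot reveal this. The first two moments of a quadratic form in the centered data depend on the seed only through its second and fourth cumulants \cite[Section~3.2]{DRR}. We therefore use a non-linear statistic, which clips the data at every dyadic scale. Its expectation depends on the seed in an intractable way. We avoid computing it by comparing two statistics that have exactly the same marginal laws, in such a way that the \emph{sign} of the expected difference is that of $\alpha'-\alpha$ for a trial value $\alpha'$, for every seed.

Section~\ref{sec:main} states the results and defines the estimator. Section~\ref{sec:ex} gives examples. Section~\ref{sec:tools} collects three inequalities that may be useful for other infinitely divisible models. The main proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} lists what remains open.

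\section{Main results}\label{sec:main}

\subsection{Minimax rates}

For $t>0$ put
\[
\bar\nu(t)=\nu(\{|x|>t\}),\qquad h(t)=\frac{\sigma^2}{t^2}+\int\Big(1\wedge\frac{x^2}{t^2}\Big)\nu(\rmd x).
\]
We write $f\asymp g$ when $f/g$ is bounded away from $0$ and $\infty$. The next two assumptions describe the small jumps. The second is used only for lower bounds.
\begin{enumerate}[resume*=hyp]
\item\label{A3} The seed is of one of the following types, where the asymptotics are as $t\to0$.
\begin{itemize}
\item[(B)] $\sigma>0$ and $\nu$ is arbitrary. We set $\kappa=2$.
\item[(S)] $\sigma=0$ and $\bar\nu(t)\asymp t^{-\kappa}$ for some $\kappa\in(0,2)$.
\item[(G)] $\sigma=0$ and $\bar\nu(t)\asymp\ln(1/t)$. We set $\kappa=0$.
\item[(P)] $\sigma=0$ and $0<\nu(\R)<\infty$. We set $\kappa=0$.
\end{itemize}
\item\label{A4} In cases (S) and (G), there are $c,x_0>0$ such that $\nu(\rmd x)\ge c|x|^{-1-\kappa}\rmd x$ on $(0,x_0)$ or on $(-x_0,0)$.
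\end{enumerate}
The integral in $h(t)$ equals $2t^{-2}\int_0^ts\bar\nu(s)\,\rmd s$. Hence, as $t\to0$, we have $h(t)\asymp t^{-\kappa}$ in cases (B) and (S), and $h(t)\asymp\bar\nu(t)$ in cases (S), (G) and (P). Define
\[
\rho_n(\alpha)=
\begin{cases}
n^{-\beta/(2\beta+1)}&\text{if }\kappa\ge2(\alpha-1),\\[2pt]
\big(n(\ln n)^{-\kappa/2}\big)^{-\beta/(2\beta+\alpha-\kappa/2)}&\text{if }0<\kappa<2(\alpha-1),\\[2pt]
(n\ln n)^{-\beta/(2\beta+\alpha)}&\text{in case (G)},\\[2pt]
n^{-\beta/(2\beta+\alpha)}&\text{in case (P)}.
\end{cases}
\]
Equivalently, $\rho_n(\alpha)\asymp w^{-\beta}$ when $w^{2\beta+1}\asymp n\,q_\alpha(w)$, where
\begin{equation}\label{eq:q}
q_\alpha(w)=
\begin{cases}
1&\text{if }\kappa\ge2(\alpha-1),\\
w^{1-\alpha}\,h\big(\sqrt{(\ln w)/w}\,\big)&\text{if }\kappa<2(\alpha-1).
\end{cases}
\end{equation}
For a fixed seed, $\overline\PP_\alpha$ denotes the supremum of a probability over $a\in\cA(\alpha,\beta,L)$ and $\mu\in\R$.

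\begin{theo}\label{th:minimax}
Fix $\beta$, $L$ and a seed satisfying \ref{A1} and \ref{A3}.
\begin{enumerate}[label=(\roman*)]
\item Let $\cK\subset(1,2)$ be a compact interval not containing $1+\kappa/2$. There are estimators $\tilde\alpha_n$ such that
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\ \sup_{\alpha\in\cK}\overline\PP_\alpha\big(|\tilde\alpha_n-\alpha|>R\rho_n(\alpha)\big)=0 .
\]
\item Assume also \ref{A4}. For every $\alpha_0\in(1,2)$ there is $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\tilde\alpha_n}\ \sup_{|\alpha-\alpha_0|\le1/\ln n}\overline\PP_\alpha\big(|\tilde\alpha_n-\alpha|\ge c\rho_n(\alpha_0)\big)\ge\frac13 .
\]
The infimum is over all estimators, including those that use the law of the seed.
\end{enumerate}
\end{theo}

\subsection{An estimator that does not depend on the seed}\label{sec:est}

Fix a lower bound $\ual\in(1,2)$ for $\alpha$. This is the only prior information used.

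\paragraph{Clipped means.}
Let $[x]_\tau$ be the projection of $x$ on $[-\tau,\tau]$, and let $\phi_0(x)=[x]_1$ and $\phi_1(x)=[x]_1-[x]_{1/8}$. A \emph{tuning} $\omega=(w,K,t,\phi)$ consists of a scale $w=2^J\in[2,n/\ln n]$, a number $K\in\{1,2,4,\dots,w\}$, which defines the decreasing thresholds
\[
\tau_i=K(3+i)2^{-i/2},\qquad 0\le i\le J,
\]
a number $t\in\{\tau_J,\tau_J/2,\tau_J/4,\dots,\tau_J/w\}$, and a function $\phi\in\{\phi_0,\phi_1\}$. There are $O(\ln^3n)$ tunings.

Let $y=(y_k)_{0\le k<w}\in\R^w$. For a dyadic block $B\subset\{0,\dots,w-1\}$ of size $2^i$ with halves $B'$ and $B''$, define recursively
\[
\Psi_{\{k\}}(y)=[y_k]_{\tau_0},\qquad\Psi_B(y)=\Big[\tfrac12\big(\Psi_{B'}(y)+\Psi_{B''}(y)\big)\Big]_{\tau_i}.
\]
Let $\Psi$ correspond to the full block, and put $F=\phi(\Psi/t)$. Each $\Psi_B$ is odd, non-decreasing in every coordinate and $1$-Lipschitz for the sup norm. The recursion resembles the remedian of \cite{RB}.

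\paragraph{The contrast.}
A \emph{window} is a pair $(m,\lambda)\in\Z\times[1,\infty)$. With $e_k=\lfloor\lambda(w+k)\rfloor$, it occupies the set $(m-e_{w-1},m+e_{w-1}]$ and produces the vector
\[
(X_{m+e_k}-X_{m-e_k})_{0\le k<w}.
\]
Given a trial value $\alpha'\in[\ual,2]$, let $\lambda=2^{1/(\alpha'-1)}$, $D=\lfloor n/10\rfloor$, $d_\lambda=\lfloor5\lambda w\rfloor$ and $d_1=5w$. Consider the families of windows
\begin{align*}
\cU&=\{(-D,\lambda),\,(0,1),\,(D,\lambda)\},\qquad\cU'=\{(2D,\lambda),\,(3D,1),\,(4D,\lambda)\},\\
\cV&=\{(\pm D\pm d_\lambda,\lambda),\,(\pm3D\pm d_1,1)\}\qquad\text{(all signs, eight windows)}.
\end{align*}
Let $U$, $U'$, $V$ be the sums of the vectors produced by each family, and set
\begin{equation}\label{eq:T}
T=\tfrac12F(V)\big(F(U')-F(U)\big)\in[-1,1].
\end{equation}
The vectors $U$ and $U'$ have the same law. The first is tied to $V$ at two sites with dilation $\lambda$, and the second at one site with dilation $1$. By \eqref{eq:r}, these ties balance when $2\lambda^{1-\alpha}=1$, that is, when $\alpha'=\alpha$.

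Let $\bar\lambda=2^{1/(\ual-1)}$ and $N=\lfloor D/\lceil15\bar\lambda w\rceil\rfloor\asymp n/w$. For $1\le b\le N$, let $T_b$ be the statistic \eqref{eq:T} with all windows translated by $4D+(b-1)\lceil15\bar\lambda w\rceil$. For large $n$, all these windows are disjoint and use only $X_1,\dots,X_n$. Put
\[
\cE(\theta)=\prod_{b=1}^N(1+\theta T_b)^{1/2},\qquad\Theta=\{2^{-i}:1\le i\le\log_2n\}.
\]
For a given tuning, we declare $\alpha'\in(\ual,2)$ \emph{high} if $\cE(\theta)\ge\ln^6n$ for some $\theta\in\Theta$, and \emph{low} if $\cE(-\theta)\ge\ln^6n$ for some $\theta\in\Theta$. Values $\alpha'\le\ual$ are declared low only, and values $\alpha'\ge2$ high only. These are betting tests as in \cite{WR}.

\paragraph{The estimator.}
For each tuning, start from $x_0=3/2$. For $1\le m\le\log_2n$, let $x_m$ be the smallest $x\in2^{-m}\Z$ such that
\[
|x-x_{m-1}|\le3\cdot2^{-m},\qquad x-2^{-m}\text{ is low},\qquad x+2^{-m}\text{ is high},
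\]
and stop if there is none. For the last point $x_m$ found, let $\cI_\omega$ be the closed interval with center $x_m$ and radius $2^{-m}+\sqrt{w/n}$. Finally, start from $3/2$ and project successively on all the intervals $\cI_\omega$, in order of non-decreasing $w$. The result is $\hat\alpha_n$. This last step is a variant of Lepski's method \cite{Lep}.

\begin{theo}\label{th:adapt}
Assume \ref{A1}. Let $\cK\subset(\ual,2)$ be a compact interval and $n'=n/\ln\ln n$. Consider the following cases.
\begin{enumerate}[label=(\alph*)]
\item \ref{A3} holds, $1+\kappa/2\notin\cK$, and $\bar\rho_n(\alpha)=\rho_{n'}(\alpha)$.
\item The seed is of type (S), $\cK=\{1+\kappa/2\}$, and $\bar\rho_n(\alpha)=(n'/\ln^2n)^{-\beta/(2\beta+1)}$.
\item $\nu\ne0$ is arbitrary and $\bar\rho_n(\alpha)=(n')^{-\beta/(2\beta+\alpha)}$.
\end{enumerate}
In each case, for all $\beta$ and $L$, there is $C$ such that
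\[
\lim_{n\to\infty}\ \sup_{\alpha\in\cK}\overline\PP_\alpha\big(|\hat\alpha_n-\alpha|>C\bar\rho_n(\alpha)\big)=0 .
\]
\end{theo}

A seed with $\nu=0$ falls under (a), so the rate in (c) holds for every seed. A factor $\ln\ln n$ is also the price of adaptation for the tail index of independent data \cite{CK}.

\subsection{Sign and size of the contrast}

Both upper bounds come from the following proposition.

\begin{prop}\label{prop:main}
Assume \ref{A1} and \ref{A2} with $\alpha\ge\ual$, and let $n$ be large enough, depending only on $\ual$.
\begin{enumerate}[label=(\roman*)]
\item There is $C_1=C_1(\ual,\beta,L)\ge1$ such that, for every seed and every tuning, $(\alpha'-\alpha)\,\E T\ge0$ whenever
\begin{equation}\label{eq:sep}
|\alpha'-\alpha|\ge C_1(w^{-\beta}+w/n).
\end{equation}
\item In cases (a), (b) and (c) of Theorem~\ref{th:adapt}, let respectively $q=q_\alpha(w)$, $q=(\ln w)^{-2}$ and $q=w^{1-\alpha}$. There are $C_2\ge1$ and $w_0$ with the following property. For every $\alpha_0\in\cK$ and every scale $w=2^J\ge w_0$, there is a tuning at this scale such that
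\begin{equation}\label{eq:strength}
|\E T|\ge q\,|\alpha'-\alpha|/C_2,\qquad\E T^2\le C_2\,q,
\end{equation}
for all $\alpha\in\cK$ with $|\alpha-\alpha_0|\le1/J$, all $a\in\cA(\alpha,\beta,L)$ and all $\alpha'$ satisfying \eqref{eq:sep}.
\end{enumerate}
\end{prop}

\section{Examples}\label{sec:ex}

The value $\beta=1$ covers the sequences $c(j+1)^{-\alpha}$. It also covers the sequence in \cite[Example~5]{DJLS} that gives the spectrum of an ARFIMA$(0,d,0)$ process. The table lists the exponent $e$ in the minimax rate $n^{-e}$ for $\beta=1$, logarithms aside. All its seeds satisfy \ref{A3} and \ref{A4}.
\begin{center}
\begin{tabular}{llccc}
\hline
Seed&Type&$e$&$\alpha=1.4$&$\alpha=1.8$\\\hline
Poisson, negative binomial&(P)&$1/(2+\alpha)$&0.294&0.263\\
Gamma&(G)&$1/(2+\alpha)$&0.294&0.263\\
Inverse Gaussian&(S), $\kappa=1/2$&$1/\max(3,\alpha+7/4)$&0.317&0.282\\
Normal inverse Gaussian, Cauchy&(S), $\kappa=1$&$1/\max(3,\alpha+3/2)$&0.333&0.303\\
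Brownian plus any jumps&(B)&$1/3$&0.333&0.333\\\hline
\end{tabular}
\end{center}
For comparison, the discrete time exponent of \cite{FRS} is $(2-\alpha)/(4-\alpha)$, which gives $0.231$ and $0.091$.

After normalization, all the finite variance seeds in the table produce the same family of spectral densities. The first and last rows show that adding an arbitrarily small Brownian component to a Poisson seed makes $\alpha$ polynomially easier to estimate.

\section{Sessions and comparison inequalities}\label{sec:tools}

Let $p_\ell=a_{\ell-1}-a_\ell$ for $\ell\ge1$. For an interval of integers $I=[s,s')$, with \emph{endpoints} $s<s'$ and length $|I|=s'-s$, put $Z_I=\gamma_s(a_{|I|-1})-\gamma_s(a_{|I|})$. The $Z_I$ are independent, $Z_I$ has the law of $\gamma(p_{|I|})$, and
\begin{equation}\label{eq:sessions}
X=\mu+\sum_IZ_I\one_I .
\end{equation}
We call $p_{|I|}$ the \emph{intensity} of $I$. The intervals containing two given points at distance $k$ have total intensity $r(k)$.

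The first lemma shows that long memory costs only a factor two in exponential bounds for functions of increments.

\begin{lem}\label{lem:finner}
Let $A_1,\dots,A_N\subset\Z$ be disjoint finite sets, and let $f_b\ge0$ be a measurable function of $(X_k-X_{k-1})_{k\in A_b}$. Then $\E\prod_bf_b^{1/2}\le\prod_b(\E f_b)^{1/2}$.
\end{lem}
\begin{proof}
The increment $X_k-X_{k-1}$ involves only those $Z_I$ for which $k$ is an endpoint of $I$. So each $Z_I$ is an argument of at most two of the $f_b$. For such functions of independent variables, the claim is Finner's generalized H\"older inequality \cite{Fin}. See \cite{GLSS} for related tail bounds.
\end{proof}

The second lemma is the compound Poisson case of known facts. For (i) see \cite{HPS}, and for (ii) see \cite{Wu}. Write $D_yf(x)=f(x+y)-f(x)$.

\begin{lem}\label{lem:cp}
Let $f$ and $g$ be bounded measurable functions on $\R^w$.
\begin{enumerate}[label=(\roman*)]
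\item Let $M_0$ and $M_1$ be finite measures on $\R^w\times\R^w$ whose marginals agree on $\R^w\setminus\{0\}$. Let $(U_\vartheta,V_\vartheta)$ be compound Poisson with L\'evy measure $(1-\vartheta)M_0+\vartheta M_1$. The laws of $U_\vartheta$ and of $V_\vartheta$ do not depend on $\vartheta\in[0,1]$, and
\[
\frac{\rmd}{\rmd\vartheta}\E f(U_\vartheta)g(V_\vartheta)=\E\int D_yf(U_\vartheta)\,D_{y'}g(V_\vartheta)\,(M_1-M_0)(\rmd y,\rmd y').
\]
\item Let $Y=\sum_zy(z)$, the sum running over a Poisson process with finite intensity $M$. Suppose that $|D_{y(z)}f|\le d(z)\le\bar d$, and let $v=\int d^2\,\rmd M$. Then $\mathrm{Var}\,f(Y)\le v$ and
\[
\PP\big(|f(Y)-\E f(Y)|>x\big)\le2\exp\big(-x^2/(2v+2x\bar d)\big),\qquad x>0 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
In (i), differentiating the Poisson series gives the expected integral of $D_{(y,y')}(f\otimes g)$ against $M_1-M_0$. This increment equals $D_yf\,D_{y'}g+g\,D_yf+f\,D_{y'}g$, and the last two terms integrate to zero.

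For (ii), give the points independent uniform arrival times in $[0,1]$. The Doob martingale of $f(Y)$ has jumps bounded by $\bar d$ and predictable quadratic variation bounded by $v$. Apply Bernstein's inequality for martingales.
\end{proof}

The third lemma turns a total variation bound on a generator into a Hellinger bound. We write $\|\cdot\|$ for the total variation norm, $\hat Q$ for the Fourier transform of $Q$, and $H^2(P,P')=\int(\sqrt{\rmd P}-\sqrt{\rmd P'})^2$. Recall that $\|P-P'\|\le2H(P,P')$ and that $H^2$ is subadditive over products. The use of three convolution factors is inspired by \cite{BCG}, where it bounds the Fisher information for location. The pointwise inequality in the proof is a form of Glaeser's \cite{Gla}.

\begin{lem}\label{lem:hell}
Let $Q$ and $R_\vartheta$ be probability measures on a Euclidean space, with $\vartheta$ in an interval containing $0$. Assume that $\hat R_\vartheta=\hat R_0\rme^{\vartheta\chi}$, and that $\chi\hat Q=\hat m$ for a signed measure $m$ with $\|m\|\le q$.
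\begin{enumerate}[label=(\roman*)]
\item We have $\|Q*R_\vartheta-Q*R_0\|\le|\vartheta|q$.
\item If the interval is $[-2,2]$ and $0\le\delta\le1$, then $H^2(Q^{*3}*R_\delta,Q^{*3}*R_0)\le3\delta^2(q+q^3)$.
\end{enumerate}
\end{lem}
\begin{proof}
Taking Fourier transforms shows that $Q*R_\vartheta-Q*R_0=\int_0^\vartheta m*R_s\,\rmd s$, which gives (i). In the same way, $P_\vartheta=Q^{*3}*R_\vartheta$ has derivatives $P^{(k)}_\vartheta=m^{*k}*Q^{*(3-k)}*R_\vartheta$ in this integrated sense for $k\le3$, and $\|P_\vartheta^{(k)}\|\le q^k$.

Fix a Borel set $A$. Let $f(\vartheta)=P_\vartheta(A)$ and $S_A=|f''(0)|+\int_{-2}^2|f'''|\ge\sup|f''|$. For $|\vartheta|\le1$ and $0<s\le1$, Taylor's formula and $f\ge0$ give
\[
0\le f(\vartheta)-s|f'(\vartheta)|+s^2S_A/2 .
\]
If $|f'|>2f>0$, the choice $s=2f/|f'|$ gives $f'^2\le2fS_A$. If $f=0$, then $f'=0$. So in all cases $f'^2\le2f(|f'|+S_A)$ on $[-1,1]$, and therefore
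\[
\big(\sqrt{f(\delta)}-\sqrt{f(0)}\big)^2\le\frac\delta2\int_0^\delta(|f'|+S_A).
\]
The sum of these bounds over a finite partition is at most $\delta^2(q+q^2+4q^3)/2$. The supremum of the left-hand sums over finite partitions is $H^2(P_\delta,P_0)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{On the clipped mean}\label{sec:clip}

In this subsection, $c$ and $C$ are positive constants that depend only on $\ual$, $\beta$ and $L$. For a given tuning, define
\[
\pi_j=2^{j(1-\alpha)}h(\tau_j),\qquad
\Sigma_i=K^22^{-i}\sum_{j=0}^i(3+j)^2\pi_j,\qquad
\cN=\frac{\Sigma_J}{t^2}+\sum_{i=0}^J\frac{\Sigma_i}{\tau_i^2}.
\]
Exchanging the order of summation gives
\begin{equation}\label{eq:N}
\sum_{i=0}^J\frac{\Sigma_i}{\tau_i^2}\le\sum_{j=0}^J\min\big(6+2j,\,J+1-j\big)\,\pi_j .
\end{equation}
Whenever $\phi=\phi_1$, statements involving the following quantity $\Xi$ assume that $t\ge\tau_J/J$:
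\[
\Xi=\begin{cases}\Sigma_J/t^2&\text{if }\phi=\phi_0,\\ J^{16}w^{1-\alpha}h(t)+\exp\big(-c\min(J^2,t^2/\Sigma_J)\big)&\text{if }\phi=\phi_1.\end{cases}
\]

We first describe the vector $Y$ produced by a family $\mathcal Y\in\{\cU,\cU',\cV\}$. Let $W_k(\mathcal Y)$ be the union of the sets $(m-e_k,m+e_k]$ over the windows of $\mathcal Y$. Let $\iota(s)=\iota_{\mathcal Y}(s)$ be the first $k$ such that $s\in W_k(\mathcal Y)$, with $\iota(s)=w$ if there is none. By \eqref{eq:sessions},
\begin{equation}\label{eq:fI}
Y=\sum_IZ_If_I,\qquad f_{[s,s')}=\one_{[\iota(s),w)}-\one_{[\iota(s'),w)} .
\end{equation}
Thus $f_I=\pm\one_{E_I}$ for an interval $E_I$, possibly empty. Since $e_k$ is strictly increasing, $\iota$ is $1$-Lipschitz, and so $|E_I|\le|I|$. Each family is invariant under a reflection of time. This reflection preserves $|I|$ and changes the sign of $f_I$. Hence $Y$ has a symmetric law.

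\begin{lem}\label{lem:clip}
Let the seed be compound Poisson and let $Y\in\{U,U',V\}$. Then $\E F(Y)^2\le C\,\Xi$. Moreover, there is $c_0=c_0(\ual,\beta,L)>0$ such that, if $\cN\le c_0$, then with probability at least $3/4$ we have, for all $x\in\R$,
\begin{equation}\label{eq:slope}
|F(Y+x\one)-F(Y)|\ge\begin{cases}\frac38(1\wedge|x|/t)&\text{if }\phi=\phi_0,\\[2pt] \frac18\one_{\{|x|>t\}}&\text{if }\phi=\phi_1.\end{cases}
\end{equation}
\end{lem}
\begin{proof}
The vector $Y$ is the sum of the $xf_I$ over the points $(I,x)$ of a Poisson process with intensity $p_{|I|}\nu(\rmd x)$. This intensity is finite on $\{f_I\ne0\}$.

\emph{Influence of one point.} Let $B$ be a dyadic block of size $2^i$, and let $2^j\le|E_I\cap B|<2^{j+1}$. The set $E_I\cap B$ is a disjoint union of dyadic blocks, with at most two of each size $2^{j'}\le2^j$. Adding $\pm x$ on one of them changes $\Psi_B$ by at most $2^{j'-i}(|x|\wedge2\tau_{j'})$. Since $\tau_{j'}\le2^{(j-j')/2}\tau_j$, we get
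\begin{equation}\label{eq:infl}
|D_{xf_I}\Psi_B|\le d(I,x):=14\cdot2^{j-i}(|x|\wedge\tau_j).
\end{equation}

\emph{Number of influential points.} If $k\in E_I$, then $I$ contains one of at most $16$ sampling times $m\pm e_k$. The intervals of length at least $\ell$ containing a given time have total intensity $\ell a_{\ell-1}+r(\ell)\le C\ell^{1-\alpha}$. Since $|E_I|\le|I|$,
\begin{equation}\label{eq:count}
\sum_{I:\,|E_I\cap B|\ge\ell}p_{|I|}\le\frac1\ell\sum_{k\in B}\ \sum_{I:\,|I|\ge\ell,\ k\in E_I}p_{|I|}\le C2^i\ell^{-\alpha}.
\end{equation}
By symmetry, $\E\Psi_B(Y)=0$. Lemma~\ref{lem:cp}(ii) now gives
\begin{equation}\label{eq:var}
\E\Psi_B(Y)^2\le\int d^2\le C\sum_{j\le i}2^{i-j\alpha}4^{j-i}\tau_j^2h(\tau_j)=C\Sigma_i .
\end{equation}
This proves the first claim for $\phi_0$.

\emph{Tail bound.} For $\phi_1$ we have $\E F(Y)^2\le\PP(|\Psi(Y)|>t/8)$. Take for $B$ the full block, and call a point big if $d(I,x)>t/J^2$. As $\tau_j\le2^{(J-j)/2}Jt$, a big point satisfies $|x|>t/(14J^2)$ and $2^j\ge cwJ^{-6}$. By \eqref{eq:count} and the inequality $\bar\nu(s)\le(t/s)^2h(t)$ for $s\le t$, a big point exists with probability at most $CJ^{16}w^{1-\alpha}h(t)$. The sum over the other points still has a symmetric law. Lemma~\ref{lem:cp}(ii), with $\bar d=t/J^2$ and $v\le C\Sigma_J$, gives the second term of $\Xi$.

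\emph{Response to a shift.} Call an index $k$ clean if $|\Psi_B(Y)|\le\tau_i/2$ for every $i$ and for the block $B\ni k$ of size $2^i$. By \eqref{eq:var} and Markov's inequality, with probability at least $1-C\cN$ we have $|\Psi(Y)|\le t/8$ and at least $3w/4$ indices are clean. Choose $c_0$ so that $Cc_0\le1/4$.

On this event, let $0\le x\le t/2$. Adding $x\one$ increases the argument of each clipping by an amount in $[0,x]$, and $x\le\tau_i/2$ for all $i$. So no block containing a clean index gets clipped. The other blocks have non-negative increments. By induction over the blocks,
\[
\tfrac34x\le\Psi(Y+x\one)-\Psi(Y)\le x .
\]
The same holds for negative shifts. Together with $|\Psi(Y)|\le t/8$ and monotonicity in $x$, this gives \eqref{eq:slope}.
\end{proof}

\begin{lem}\label{lem:contrast}
There is $C_1=C_1(\ual,\beta,L)\ge1$ such that, for every seed and every tuning, \eqref{eq:sep} implies
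\[
(\alpha'-\alpha)\E T\ge0,\qquad\E T^2\le C\big(w^{1-\alpha}h(t)+\Xi^2\big).
\]
If also $\cN\le c_0$, then $|\E T|\ge c|\alpha'-\alpha|w^{1-\alpha}h_\phi$, where $h_{\phi_0}=h(t)$ and $h_{\phi_1}=\bar\nu(t)$.
\end{lem}
\begin{proof}
\emph{Reduction.} The statistic $T$ is a bounded continuous function of finitely many increments of $X$, and it does not depend on the drift. Replace the seed by the compound Poisson seed with L\'evy measure
\[
\one_{\{|x|>\epsilon\}}\nu+\frac{\sigma^2}{2\epsilon^2}(\delta_\epsilon+\delta_{-\epsilon}).
\]
As $\epsilon\to0$, the increments of $X$ converge in law. The function $h$ converges from below, and $\bar\nu(t)$ is unchanged for $\epsilon<t$. So we may assume that the seed is compound Poisson.

\emph{Cross intensities.} For $0\le i,j<w$, let $\Pi^+_{ij}$ be the total intensity of the intervals $[s,s')$ with $s\in W_i(\cU)$ and $s'\in W_j(\cV)$. Let $\Pi^-_{ij}$ be that of the intervals with $s\in W_j(\cV)$ and $s'\in W_i(\cU)$. Define $\Pi'^{\pm}_{ij}$ in the same way from $\cU'$.

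If $k_1<k_2<k_3<k_4$, the intervals with $s\in(k_1,k_2]$ and $s'\in(k_3,k_4]$ have total intensity
\[
r(k_3-k_2)-r(k_3-k_1)-r(k_4-k_2)+r(k_4-k_1).
\]
For two windows with dilation $\lambda$ and centers $d_\lambda$ apart, all four arguments are at least $w$. By \eqref{eq:r}, such a pair contributes $c_a(\lambda w)^{1-\alpha}(G_{ij}+O(w^{-\beta}))$, where
\[
G_{ij}=\alpha\int_{|z|\le1+i/w}\int_{|z'|\le1+j/w}(5+z'-z)^{-\alpha-1}\,\rmd z'\,\rmd z\in[c,C].
\]
Each of $\Pi^+$ and $\Pi^-$ contains two such pairs. Each of $\Pi'^+$ and $\Pi'^-$ contains one, with dilation $1$. All other pairs of windows are at least $D/2$ apart and contribute $O(wn^{-\alpha})$. Hence $\Pi^\pm_{ij}$ and $\Pi'^\pm_{ij}$ are at most $Cw^{1-\alpha}$, and
\[
\Pi^\pm_{ij}-\Pi'^\pm_{ij}=c_aw^{1-\alpha}\Big(\big(2^{(\alpha'-\alpha)/(\alpha'-1)}-1\big)G_{ij}+O(w^{-\beta}+w/n)\Big).
\]
If $C_1$ is large enough, \eqref{eq:sep} therefore implies
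\begin{equation}\label{eq:Pi}
\mathrm{sign}(\alpha'-\alpha)\,\big(\Pi^\pm_{ij}-\Pi'^\pm_{ij}\big)\ge c|\alpha'-\alpha|w^{1-\alpha}\qquad\text{for all }i,j .
\end{equation}

\emph{The mean.} Apply Lemma~\ref{lem:cp}(i) with $f=g=F$, with $M_1$ the L\'evy measure of $(U,V)$ and $M_0$ that of $(U',V)$. The marginals agree by stationarity. Put
\[
A_i(x)=|D_{x\one_{[i,w)}}F(U_\vartheta)|,\qquad B_j(x)=|D_{x\one_{[j,w)}}F(V_\vartheta)| .
\]
Since $F$ is monotone, the increments inside these absolute values have the sign of $x$. For the same reason, $A_i$ and $B_j$ are non-increasing in $i$ and $j$. Also $A_w=B_w=0$.

A point $([s,s'),x)$ moves both $U$ and $V$ only if one endpoint lies in a window of $\cU$ and the other in a window of $\cV$. If $s$ lies in a window of $\cU$, then by \eqref{eq:fI} the product of the two increments of $F$ is $-A_{\iota_\cU(s)}(x)B_{\iota_\cV(s')}(-x)$. The other case is symmetric. Summation by parts in both indices gives
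\[
2\,\E T=\int_0^1\sum_\pm\sum_{i,j<w}\big(\Pi^\pm_{ij}-\Pi'^\pm_{ij}\big)\,\E\int(A_i-A_{i+1})(\pm x)\,(B_j-B_{j+1})(\mp x)\,\nu(\rmd x)\,\rmd\vartheta .
\]
All the expectations are non-negative. So by \eqref{eq:Pi}, $(\alpha'-\alpha)\E T\ge0$ and
\[
|\E T|\ge c|\alpha'-\alpha|w^{1-\alpha}\int_0^1\E\int A_0(x)B_0(-x)\,\nu(\rmd x)\,\rmd\vartheta .
\]
The vectors $U_\vartheta$ and $V_\vartheta$ have the laws of $U$ and $V$. If $\cN\le c_0$, then \eqref{eq:slope} holds for both with probability at least $1/2$. The last expectation is then at least $c\,h_\phi$.

\emph{The second moment.} Apply Lemma~\ref{lem:cp}(i) with $f=g=F^2$, with the same $M_1$, and with $M_0$ the L\'evy measure of a pair of independent copies of $U$ and $V$. The measure $M_0$ is carried by $\{y=0\}\cup\{y'=0\}$, and $|D_{xf_I}F^2|\le4(1\wedge|x|/t)$. Therefore
\[
\E F(U)^2F(V)^2\le\E F(U)^2\,\E F(V)^2+Cw^{1-\alpha}h(t).
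\]
The same holds with $U'$. Lemma~\ref{lem:clip} completes the proof.
\end{proof}

\subsection{Choice of the tuning: proof of Proposition~\ref{prop:main}}

Part (i) is contained in Lemma~\ref{lem:contrast}. For (ii), constants may depend on the seed and on $\cK$. Moving $\alpha$ by $1/J$ changes each $\pi_j$ and $w^{1-\alpha}$ by a factor of at most $2$, so it suffices to check the bounds at $\alpha=\alpha_0$. Below, $A$ is a large constant and then $J$ is taken large. All the series converge uniformly in $\alpha\in\cK$.

In cases (B) and (S), for all $s>0$,
\[
h(s)\le Cs^{-\kappa}+h_1(s),\qquad h_1(s)=\int_{|x|>1}(1\wedge x^2/s^2)\,\nu(\rmd x).
\]
The function $h_1$ is bounded and tends to $0$ at infinity. By dominated convergence, its contribution to \eqref{eq:N} tends to $0$ as $K\to\infty$, uniformly in $J$.

\emph{Case (a) with $\kappa>2(\alpha-1)$.} Take $\phi=\phi_0$ and $t=\tau_J$. Choose $K$ such that $\tau_Jw^{(\alpha-1)/\kappa}\in[A,2A)$. Then $K\to\infty$. With $m=J-j$ we have $\tau_j\ge\tau_J2^{m/2}/(1+m)$, so
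\[
2^{j(1-\alpha)}\tau_j^{-\kappa}\le A^{-\kappa}(1+m)^\kappa\,2^{-m(\kappa/2-\alpha+1)} .
\]
By \eqref{eq:N}, $\cN\le CA^{-\kappa}+o(1)\le c_0$. Also $w^{1-\alpha}h(t)\asymp1$ and $\E T^2\le1$. Lemma~\ref{lem:contrast} gives \eqref{eq:strength}.

\emph{Case (a) with $\kappa<2(\alpha-1)$.} For $K\ge1$ we have $h(\tau_j)\le C(1+j)2^{j\kappa/2}$. By dominated convergence, we can fix $K$ so that $\sum_{j\ge0}(3+j)^2\pi_j\le c_0/4$. Then $\Sigma_J\le C/w$. Take $\phi=\phi_1$ and $t\in[A,2A)\sqrt{J/w}$, so that $\tau_J/J\le t\le\tau_J$ for large $J$.

We have $t^2/\Sigma_J\ge cA^2J$. Hence $\cN\le c_0$, and the exponential term in $\Xi$ is at most $1/w$ if $A$ is large. Moreover,
\[
w^{1-\alpha}\bar\nu(t)\asymp w^{1-\alpha}h(t)\asymp q,\qquad c/w\le q\le w^{-c}.
\]
Thus $\Xi^2\le CJ^{32}q^2+2w^{-2}\le Cq$, and \eqref{eq:strength} follows.

\emph{Case (b).} Take $\phi=\phi_0$, $t=\tau_J$ and $K\in[A,2A)J^{2/\kappa-1}$. Now $2^{j(1-\alpha)}\tau_j^{-\kappa}=K^{-\kappa}(3+j)^{-\kappa}$, so
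\[
\sum_{j\le J}(3+j)\pi_j\le CA^{-\kappa}+o(1).
\]
This gives $\cN\le c_0$ and $\Xi\le C/J$. Finally $w^{1-\alpha}h(t)\asymp J^{-2}$, and \eqref{eq:strength} follows.

\emph{Case (c).} Fix $t_0$ with $\bar\nu(t_0)>0$. Take $\phi=\phi_1$ and choose $K$ such that $t=\tau_J\in(t_0/2,t_0]$. Then $K\to\infty$, and $\pi_j\le2^{j(1-\alpha)}h(t_0/2)$ for $j\le J$. Since $h$ tends to $0$ at infinity, $\sum_{j\le J}(3+j)^2\pi_j\to0$. Hence $\cN\to0$ and $t^2/\Sigma_J\ge J^2$. So $\Xi\le CJ^{16}w^{1-\alpha}$, while $\bar\nu(t)\asymp h(t)\asymp1$. This gives \eqref{eq:strength}. \qed

\subsection{Upper bounds}

\begin{lem}\label{lem:test}
Let $\Delta=\alpha'-\alpha$ satisfy \eqref{eq:sep}.
\begin{enumerate}[label=(\roman*)]
\item If $|\theta|\le1/2$ and $\theta\Delta<0$, then $\E\,\cE(\theta)\le1$.
\item If \eqref{eq:strength} holds and $w$ is large, there is $\theta$ with $|\theta|\in\Theta$ and $\theta\Delta>0$ such that
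\[
\PP(\cE(\theta)\le z)\le z\exp(-cNq\Delta^2),\qquad z>0 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
The $T_b$ have the law of $T$ and depend on disjoint sets of increments. By Lemma~\ref{lem:finner}, $\E\,\cE(\theta)\le(1+\theta\E T)^{N/2}$, and (i) follows from Proposition~\ref{prop:main}(i). Since $(1+x)^{-1}\le1-x+2x^2$ for $|x|\le1/2$, the same lemma gives
\[
\E\,\cE(\theta)^{-1}\le\exp\big(\tfrac N2(-\theta\,\E T+2\theta^2\,\E T^2)\big).
\]
Take $|\theta|\in\Theta$ between $|\Delta|/(8C_2^2)$ and $|\Delta|/(4C_2^2)$, which is possible for large $w$ by \eqref{eq:sep}. Then apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:adapt}]
\emph{Every interval comes close to $\alpha$.} For a tuning at scale $w$, let $\mathcal Z$ be the closed interval with center $\alpha$ and radius $C_1(w^{-\beta}+w/n)$. For each $m$, at most $12$ points of $2^{-m}\Z$ lie outside $\mathcal Z$ and within $6\cdot2^{-m}$ of it. Let $\Omega$ be the event that, for every tuning and every $m\le\log_2n$, none of these points is declared low while above $\alpha$, or high while below $\alpha$. This event involves $O(\ln^5n)$ variables $\cE(\theta)$. By Lemma~\ref{lem:test}(i), $\PP(\Omega^c)\le C/\ln n$.

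On $\Omega$, every interval $[x_m-2^{-m},x_m+2^{-m}]$ produced by the search meets $\mathcal Z$. This is clear for $m=0$. If it holds for $m-1$, both endpoints at step $m$ are within $6\cdot2^{-m}$ of $\mathcal Z$. If the new interval missed $\mathcal Z$, one of them would have been declared on the wrong side.

For large $n$ we have $C_1w/n\le\sqrt{w/n}$ at all scales. So on $\Omega$,
\begin{equation}\label{eq:meet}
\cI_\omega\cap[\alpha-C_1w^{-\beta},\alpha+C_1w^{-\beta}]\ne\emptyset\qquad\text{for every tuning }\omega .
\end{equation}

\emph{One interval is short.} With $q$ as in Proposition~\ref{prop:main}(ii), choose a scale $w_*$ such that $w_*^{2\beta+1}\asymp n'q$. Then $w_*^{-\beta}\asymp\bar\rho_n(\alpha)$ and $\sqrt{w_*/n}\le Cw_*^{-\beta}$. Let $\omega_*$ be the tuning given by that proposition with $\alpha_0=\alpha$. Put $R=Aw_*^{-\beta}$, with $A$ so large that $R$ exceeds the radius of $\mathcal Z$.

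For each $m$ with $2^{-m}\ge2R$, let $x_m^*$ be a point of $2^{-m}\Z$ nearest to $\alpha$. Then $x_m^*-2^{-m}\le\alpha-R$ and $x_m^*+2^{-m}\ge\alpha+R$. By Lemma~\ref{lem:test}(ii), all the former points are declared low and all the latter high, except with probability at most
\[
C(\ln n)^7\exp(-cA^2\ln\ln n).
\]
This tends to $0$ if $A$ is large. On $\Omega$ we also have
\[
|x_m^*-x_{m-1}|\le2^{-m-1}+R+2\cdot2^{-m}\le3\cdot2^{-m}.
\]
So the search does not stop at such a step $m$. It follows that $\cI_{\omega_*}\subset[\alpha-CR,\alpha+CR]$.

After the projection on $\cI_{\omega_*}$, the current value lies in $[\alpha-CR,\alpha+CR]$. All later tunings have $w\ge w_*$. By \eqref{eq:meet} their intervals meet this set, so the later projections map it into itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:minimax}(i)]
Take $\ual\in(1,\min\cK)$. For $\alpha_0\in\cK$, choose a scale with $w^{2\beta+1}\asymp nq_{\alpha_0}(w)$ and the tuning of Proposition~\ref{prop:main}(ii). Let $\tilde\alpha(\alpha_0)$ be the smallest $\alpha'\in w^{-\beta}\Z\cap[\ual,2]$ for which $\sum_bT_b>0$, or $2$ if there is none.

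Let $\alpha\in\cK$ with $|\alpha-\alpha_0|\le1/\log_2n$. Then $Nq\asymp w^{2\beta}$ and $w^{-\beta}\asymp\rho_n(\alpha)$. Note that $\cE(\theta)\le1$ whenever $\theta\sum_bT_b\le0$. Lemma~\ref{lem:test}(ii) with $z=1$ therefore gives, for large integers $R$,
\[
\PP\big(|\tilde\alpha(\alpha_0)-\alpha|>(R+1)w^{-\beta}\big)\le2\sum_{i\ge R}\rme^{-ci^2}.
\]
Now take a regular grid of $\cK$ with mesh at most $1/\log_2n$ and of that order. Let $\hat\alpha_0$ be the grid point nearest to $\hat\alpha_n$, and set $\tilde\alpha_n=\tilde\alpha(\hat\alpha_0)$. By Theorem~\ref{th:adapt}, with probability tending to one, $\hat\alpha_0$ is one of the at most three grid points within one mesh of $\alpha$. A union bound over these points ends the proof.
\end{proof}

\subsection{Lower bound}

We write $\alpha$ for $\alpha_0$ and $q$ for $q_\alpha$. Constants may depend on the seed, $\alpha$ and $\beta$. After multiplying $X$ by a constant, we may assume that \ref{A4} holds on $(0,1)$.

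Let $a_j^0=(j+1)^{-\alpha}$, with intensities $p^0_\ell\asymp\ell^{-\alpha-1}$. A fixed fraction of the process will serve as noise. For a finite interval $W$, let $Q_W$ be the law of $\sum_{I\subset W}Z'_I\one_I$, where the $Z_I'$ are independent and distributed as $\gamma(p^0_{|I|}/24)$. Let $G$ be the law of $\gamma(p_1^0/24)$. Then $G^{\otimes W}$ is a convolution factor of $Q_W$, and so is $Q_I$ for every $I\subset W$.

\begin{lem}\label{lem:noise}
For $I\subset W$, let $\Delta_I(x)=\|Q_W*\delta_{x\one_I}-Q_W\|$.
\begin{enumerate}[label=(\roman*)]
\item In cases (B) and (S), $\Delta_I(x)\le C|x|\,|I|^{(\alpha-1)/\kappa}$.
\item In case (G), $\Delta_I(x)\le C|I|\,|x|^c$.
\item In case (S), $\Delta_I(x)\le C|x|\,|I|^{1/2}$. Moreover, there are probability densities $\Lambda_x$ with respect to $G$ such that
\[
\int\Lambda_x^2\,\rmd G\le1+Cx^2,\qquad\|\Lambda_xG-G*\delta_x\|\le C|x|^{15}.
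\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $g$ be the probability density proportional to $y^{15}(1-y)^{15}$ on $[0,1]$. In cases (S) and (G), $\nu$ dominates the image under $(\zeta,\xi)\mapsto\zeta\xi$ of the measure $c\zeta^{-1-\kappa}\rmd\zeta\,g(\xi)\rmd\xi$ on $(0,1)^2$. Indeed, this image has density $cx^{-1-\kappa}\int_x^1y^\kappa g(y)\,\rmd y$.

Consider independent copies of the seed, run for a total time $\varrho$. Among their jumps of the form $\zeta\xi$, select the one with the largest $\zeta$. Given everything else, its mark $\xi$ has density $g$, and
\begin{equation}\label{eq:zeta}
\PP(\zeta\le s)=\exp\Big(-c\varrho\int_s^1z^{-1-\kappa}\,\rmd z\Big),\qquad0<s<1 .
\end{equation}
Shifting this jump by $x$ changes its conditional law by at most $C(1\wedge|x|/\zeta)$ in total variation.

(ii) Here $\PP(\zeta\le s)=s^{c\varrho}$. So $\|G*\delta_x-G\|\le C|x|^{c'}$ for some $c'>0$, and we add these bounds over the coordinates in $I$.

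(i) Let $S(\ell)\in[0,\infty]$ be the least constant such that $\|Q_I*\delta_{x\one_I}-Q_I\|\le S(\ell)|x|$ for all $x$ and all $|I|\le\ell$. Put $S(\ell)=0$ for $\ell<1$. Fix $\eta\in(0,1/3)$ with $\eta^{(\alpha-1)/\kappa}\le1/4$.

Given $I$, consider the intervals $I'$ obtained by removing at most $\eta|I|$ points from each end of $I$. There are at least $\eta^2|I|^2$ of them, and they are longer than $\eta|I|$. Their total time in $Q_I$ is $\varrho\asymp|I|^{1-\alpha}$.

In case (S), select a jump as above among these intervals, and let $I'$ carry it. A shift by $x\one_{I'}$ is absorbed by this jump, at expected cost $C|x|\,\E\zeta^{-1}\le C|x|\varrho^{-1/\kappa}$ by \eqref{eq:zeta}. The set $I\setminus I'$ consists of two intervals of length at most $\eta|I|$. A shift by $x\one_{I\setminus I'}$ is absorbed by their subintervals, whose variables are independent of the selection, at cost $2S(\eta|I|)|x|$.

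In case (B), let $\varrho_{I'}=p^0_{|I'|}/24$ and shift the Gaussian part of each $Z'_{I'}$ by $x\varrho_{I'}/\varrho$. This costs at most $C|x|\varrho^{-1/2}$. The remaining shift is $\sum_{I'}(x\varrho_{I'}/\varrho)\one_{I\setminus I'}$. By the triangle inequality it costs at most $2S(\eta|I|)|x|$.

In both cases $S(\ell)\le C\ell^{(\alpha-1)/\kappa}+2S(\eta\ell)$, and (i) follows by iteration.

(iii) Let $g_y=g(\cdot-y)$. Since $\sqrt g$ is Lipschitz with compact support, $H^2(g_y,g)\le Cy^2$. By \eqref{eq:zeta}, $\zeta$ has all negative moments. By convexity, $H^2(G*\delta_x,G)\le Cx^2$, and subadditivity gives the first claim.

Next, $|(\ln g)'(z)|\le15/\min(z,1-z)$ on $(0,1)$. So the inequality $g_y>2g$ can hold only within $C|y|$ of $\{0,1\}$, where $g_y\le C|y|^{15}$. Hence $\varepsilon_y:=\int(g_y-2g)_+\le C|y|^{15}$. The density $\tilde g_y=(g_y\wedge2g)+\varepsilon_yg$ satisfies $\|\tilde g_y-g_y\|_1\le2\varepsilon_y$ and
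\[
\int\frac{(\tilde g_y-g)^2}{g}\le\int\frac{((g_y\wedge2g)-g)^2}{g}\le6H^2(g_y,g)\le Cy^2 .
\]
Let $\Lambda_xG$ be the law obtained from $G$ by giving the selected mark the conditional density $\tilde g_{x/\zeta}$. Giving it the density $g_{x/\zeta}$ would yield $G*\delta_x$. Both bounds follow from the convexity of the $\chi^2$ and total variation distances.
\end{proof}

For each large $\ell$, we split the characteristic exponent of the seed as
\[
\psi(z)=\rmi b_\ell z+\psi_\ell^*(z)+\psi^\circ_\ell(z),\qquad b_\ell\in\R .
\]
\begin{itemize}
\item If $\kappa\ge2(\alpha-1)$, let $\epsilon=\ell^{-(\alpha-1)/\kappa}$, $\psi_\ell^\circ=0$ and
\[
\psi^*_\ell(z)=-\tfrac12\sigma^2z^2+\int\big(\rme^{\rmi zx}-1-\rmi zx\one_{\{|x|\le\epsilon\}}\big)\nu(\rmd x).
\]
\item If $\kappa=0$, let $\psi_\ell^\circ=0$ and $\psi^*_\ell(z)=\int(\rme^{\rmi zx}-1)\nu(\rmd x)$.
\item If $0<\kappa<2(\alpha-1)$, let $\epsilon=\ell^{-1/2-\eta}$ and $\epsilon'=(\eta\ln\ell/\ell)^{1/2}$, for a small $\eta>0$ fixed in Step 3 below. Let
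\[
\psi_\ell^\circ(z)=\int_{\epsilon<|x|\le\epsilon'}(\rme^{\rmi zx}-1)\nu(\rmd x),
\]
and define $\psi_\ell^*$ as in the first case, but with the range $\epsilon<|x|\le\epsilon'$ removed from the integral.
\end{itemize}

\begin{lem}\label{lem:gen}
If $I\subset W$ and $|I|\le2\ell$, then $z\mapsto\psi_\ell^*(\langle z,\one_I\rangle)\hat Q_W(z)^2$ is the Fourier transform of a signed measure of norm at most $C\ell^{\alpha-1}q(\ell)$.
\end{lem}
\begin{proof}
If $\kappa=0$, the norm is at most $\int\Delta_I\,\rmd\nu$. This is at most $2\nu(\R)$ in case (P), and at most $C\ln\ell$ in case (G) by Lemma~\ref{lem:noise}(ii).

Let $\kappa>0$ and suppose that $\Delta_I(x)\le S|x|$. Then the derivative $\partial Q_W$ in the direction $\one_I$ is a measure of norm at most $S$. So $Q=Q_W*Q_W$ satisfies $\|\partial^2Q\|\le S^2$ and $\|Q*\delta_{x\one_I}-Q+x\partial Q\|\le S^2x^2/2$.

If $\kappa\ge2(\alpha-1)$, Lemma~\ref{lem:noise}(i) gives $S=C/\epsilon$, and the norm is at most $Ch(\epsilon)\le C\ell^{\alpha-1}$. Otherwise Lemma~\ref{lem:noise}(iii) gives $S=C\sqrt\ell$, and the norm is at most
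\[
C\ell\epsilon^{2-\kappa}+2\bar\nu(\epsilon')\le C(\ell/\ln\ell)^{\kappa/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:minimax}(ii)]
\emph{Step 1: two hypotheses.} We use the alternative of \cite{HW}. Let $u$ be an integer with $u^{2\beta+1}\asymp nq(u)$, so that $u^{-\beta}\asymp\rho_n(\alpha)$ and $u\ge n^{1/4}$ for large $n$. For $0<\varepsilon\le\beta$, let $\delta=\varepsilon u^{-\beta}$ and
\[
a_j^1=a_j^0\min\big(1,(u/(j+1))^\delta\big).
\]
Clearly $a^0\in\cA(\alpha,\beta,L)$. For $j+1\le u$,
\[
1-((j+1)/u)^\delta\le\delta\ln(u/(j+1))\le(j+1)^{-\beta}.
\]
So $a^1\in\cA(\alpha+\delta,\beta,L)$ for large $n$, with $c_a=u^\delta\le2$. The intensities satisfy $p_\ell^1=p_\ell^0$ for $\ell<u$, and
\begin{equation}\label{eq:dp}
|p^1_\ell-p^0_\ell|\le C\delta\,(1+\ln(\ell/u))\,p_\ell^0,\qquad\ell\ge u .
\end{equation}
In particular $p^1_\ell/p^0_\ell\to1$ uniformly over $\ell\le3n$. We show that, for suitable levels, the two laws of $(X_1,\dots,X_n)$ are within $C\varepsilon+o(1)$ in total variation. For small $\varepsilon$, Le Cam's two point bound then gives the theorem.

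The characteristic exponent of $X$ is the sum over $I$ of $p_{|I|}\psi(\langle z,\one_I\rangle)$, plus the level term. We change $p^0$ into $p^1$ successively for the classes $\{I:\ell\le|I|<2\ell\}$ with $\ell=u,2u,4u,\dots\le n$, and then for all remaining lengths. Within a class, we change the coefficient of $\psi_\ell^*$, then that of $\psi_\ell^\circ$. We leave the coefficient of $\rmi b_\ell z$ unchanged, since changing it only adds a constant to $X$. At every stage, all coefficients of intervals with $|I|\le3n$ are at least $p^0_{|I|}/2$.

Fix a class. Write $\dot p_I=p^1_{|I|}-p^0_{|I|}$. By \eqref{eq:dp}, $|\dot p_I|\le\delta_\ell\,p^0_{|I|}$ on the class, where $\delta_\ell=C\delta(1+\ln(\ell/u))=o(1)$. For $b\in\Z$, \emph{cell} $b$ consists of the intervals of the class that start in $[b\ell,(b+1)\ell)$. They lie in $W_b=[b\ell,(b+3)\ell)$, and the sum of their $p^0_{|I|}$ is at most $C\ell^{1-\alpha}$. Only $O(n/\ell)$ cells meet $[1,n]$, and the others can be ignored. The sets $W_b$ are disjoint when $b$ runs over a residue class modulo $3$.

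\emph{Step 2: the coefficient of $\psi^*_\ell$.} We treat the three residue classes in turn. For cell $b$ and $|\vartheta|\le2$, define a law on $\R^{W_b}$ by
\[
\hat R_{b,\vartheta}(z)=\exp\sum_{I\in\text{cell }b}\Big(\frac{p^0_{|I|}}4+\frac{\vartheta\,\dot p_I}{8\delta_\ell}\Big)\psi_\ell^*(\langle z,\one_I\rangle).
\]
The coefficients are non-negative. Before the change, the process is a sum of independent pieces with laws $Q_{W_b}^{*6}*R_{b,0}$, one for each $b$ in the residue class, and of an independent remainder. After the change, $R_{b,0}$ is replaced by $R_{b,8\delta_\ell}$ and the remainder has the same law.

Apply Lemma~\ref{lem:hell}(ii) with $Q=Q_{W_b}^{*2}$. By Lemma~\ref{lem:gen}, the measure $m$ has norm at most $Cq(\ell)\le C$. So each piece moves by at most $C\delta_\ell^2q(\ell)$ in squared Hellinger distance. The total variation cost of this step is therefore at most
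\begin{equation}\label{eq:cost}
C\delta_\ell\sqrt{nq(\ell)/\ell}.
\end{equation}

\emph{Step 3: the coefficient of $\psi^\circ_\ell$.} This step is needed only if $0<\kappa<2(\alpha-1)$. Let $Q=G^{\otimes W}$, where $W$ is a finite interval containing the relevant $W_b$. By Lemma~\ref{lem:hell}(i), the cost is at most the norm of
\[
m=\sum_I\dot p_I\int_{\epsilon<|x|\le\epsilon'}(Q*\delta_{x\one_I}-Q)\,\nu(\rmd x),
\]
where the sum runs over the relevant cells. The total weight of one cell is at most
\[
C\delta_\ell\,\ell^{1-\alpha}\bar\nu(\epsilon)\le C\delta_\ell\,\ell^{1-\alpha+\kappa/2+\kappa\eta},
\]
which is at most $C\delta_\ell$ for small $\eta$.

Replace $Q*\delta_{x\one_I}$ by $\Lambda_{I,x}Q$, where $\Lambda_{I,x}(y)=\prod_{k\in I}\Lambda_x(y_k)$. By Lemma~\ref{lem:noise}(iii), and since $\epsilon'\le\ell^{-1/3}$ and $\ell\ge n^{1/4}$, the total error is at most
\[
C(n/\ell)\,\delta_\ell\,\ell\,\epsilon'^{15}\le C\delta_\ell/\ell .
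\]
This is dominated by \eqref{eq:cost}, because $q(\ell)\ge c/\ell$.

What remains of $m$ has density $\sum_b\Gamma_b$ with respect to $Q$, where $\Gamma_b$ is the weighted integral of $\Lambda_{I,x}-1$ over cell $b$. Under $Q$, the $\Gamma_b$ are centered, and they are independent within each residue class. Moreover,
\[
\int\Lambda_{I,x}^2\,\rmd Q\le(1+C\epsilon'^2)^{2\ell}\le\ell^{C\eta},
\]
with $C$ not depending on $\eta$. As $1-\alpha+\kappa/2<0$, we can fix $\eta$ so small that
\[
\|\Gamma_b\|_{L^2(Q)}\le C\delta_\ell\,\ell^{1-\alpha+\kappa/2+C\eta}\le C\delta_\ell\sqrt{q(\ell)} .
\]
Hence $\|\sum_b\Gamma_b\|_{L^1(Q)}$ is also bounded by \eqref{eq:cost}.

\emph{Step 4: the remaining lengths.} These exceed $n$. Let $W=[1,n]$, on which $I$ acts through $I\cap W$. Use the splitting of $\psi$ at $\ell=n$, and again leave the drift term unchanged. By \eqref{eq:dp}, the sum of $|\dot p_I|$ over the remaining intervals that meet $W$ is at most $C\delta n^{1-\alpha}\ln n$.

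Apply Lemma~\ref{lem:hell}(i) with $Q=Q_W^{*2}$. By Lemma~\ref{lem:gen}, $\psi_n^*$ contributes a norm of at most $Cn^{\alpha-1}$ for each interval. When $\psi_n^\circ$ is present, it contributes at most $2\bar\nu(\epsilon)\le Cn^{\alpha-1}$. So this step costs at most $C\delta\ln n=o(1)$.

\emph{Step 5: summation.} We have $q(\ell)\le Cq(u)$ for $\ell\ge u$. Summing \eqref{eq:cost} over $\ell=2^iu$ gives
\[
C\delta\sqrt{nq(u)/u}\ \sum_{i\ge0}(1+i)2^{-i/2}\le C\varepsilon .
\]
The final process is the trawl process with sequence $a^1$ and some finite level. This proves the claim of Step 1.
\end{proof}

\section{Conclusion}\label{sec:concl}

For L\'evy seeds, the difficulty of estimating the memory exponent is set by the small jumps of the seed, and a single procedure adapts to them. Several questions remain open. At the transition point $\kappa=2(\alpha-1)$, our upper and lower bounds differ by a power of $\ln n$. We have not shown that the factor $\ln\ln n$ in Theorem~\ref{th:adapt} is necessary. The restriction $\beta\le1$ enters through \eqref{eq:r} and the rounding of the sampling times. The non-L\'evy seeds and non-monotone sequences treated in \cite{DRR} are not covered, because they do not have the representation \eqref{eq:sessions}. Finally, the constants in the estimator were chosen to keep the proofs short. We have studied neither its limit distribution nor its behavior in moderate samples.

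\end{document}
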